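\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGaU}{\mathrm{P}\Gamma\mathrm{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cent}{{\bf C}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}
\title[Primitive MiBIS groups]{Primitive groups whose minimal bases all have the same size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 20B15}

\begin{abstract}
A base of a finite permutation group is minimal if none of its proper subsets is a base, and the group is MiBIS if its minimal bases all have the same cardinality. Dalla Volta, Mastrogiacomo and Spiga asked whether the reduction theorem for primitive IBIS groups has a counterpart for this larger class.

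We answer their question. A non-abelian socle of a primitive MiBIS group has at most two simple factors. In contrast with the IBIS case, there are infinitely many examples in product action, and we determine all of them.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be a finite permutation group on $\Omega$. A subset of $\Omega$ is a \term{base} if only the identity fixes it pointwise, and the least cardinality of a base is the \term{base size} $b(G)$. There are two natural ways of asking that a base contain nothing superfluous. An ordered base is \term{irredundant} if each of its points is moved by the stabilizer of the earlier ones. A base is \term{minimal} if none of its proper subsets is a base. A minimal base is irredundant in every ordering.

The group $G$ is \term{IBIS} if its irredundant bases all have the same length. By a theorem of Cameron and Fon-Der-Flaass~\cite{CF}, this happens exactly when they are the bases of a matroid. The study of primitive IBIS groups rests on a reduction due to Lucchini, Morigi and Moscatiello.

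\begin{theorem}[{\cite[Theorem~1.1]{LMM}}]\label{thrm:LMM}
A primitive IBIS group is affine, or almost simple, or equal to $\PSL_2(2^f)\times\PSL_2(2^f)$ in its diagonal action.
\end{theorem}

The almost simple groups were then investigated by Lee and Spiga~\cite{LeSp}, by Lee~\cite{Lee} and by Mastrogiacomo and Spiga~\cite{MS}, and the soluble affine groups by Lucchini and Malinin~\cite{LuMa}.

Dalla Volta, Mastrogiacomo and Spiga~\cite{DMS} call $G$ \term{MiBIS} (Minimal Bases of Invariant Size) if all its minimal bases have cardinality $b(G)$. Every IBIS group is MiBIS, and the action of $\mathrm{GL}_4(2)$ on $2$-subspaces shows that the converse fails. In the introduction of~\cite{DMS} they ask whether a reduction like Theorem~\ref{thrm:LMM} holds for MiBIS groups. We know of no earlier progress on this question. Our answer is the following.

\begin{theorem}\label{thrm:main}
Let $G$ be a finite primitive MiBIS group. Then one of the following holds:
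\begin{enumerate}
\item $G$ is affine or almost simple;
\item\label{main:diag} $G$ is of diagonal type with socle $T\times T$, where $T$ is sporadic, alternating of degree at most $8$, or of Lie type and twisted rank at most $10$;
\item $G$ is one of the groups in product action given by Theorem~$\ref{thrm:product}$.
\end{enumerate}
In particular, the socle of $G$ is abelian, simple, or the product of two simple groups.
\end{theorem}

So there is a reduction, but it is not the one for IBIS groups, because product actions do occur. The simplest examples are the groups $\PGL_2(q)\wr\Sym(2)$ of degree $(q+1)^2$. To describe the others, let $H\le\Sym(\Delta)$, let $X\unlhd H$, let $\varphi\in\Aut(H/X)$ satisfy $\varphi^2=1$, and let $\tau$ interchange the two coordinates of $\Delta^2$. We set
$$W(H,X,\varphi)=\{(u,v)\in H\times H\mid \varphi(uX)=vX\}\rtimes\langle\tau\rangle\le H\wr\Sym(2).$$
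When $X=H$, this is the whole wreath product.

\begin{theorem}\label{thrm:product}
A primitive group of product action type is MiBIS if and only if it is permutation isomorphic to a group $W(H,X,\varphi)$ from Table~$\ref{table}$. All these groups have base size $4$.
\end{theorem}

\begin{table}[!ht]
\begin{tabular}{c|c|c|c}
$H$&$|\Delta|$&$X$&$\varphi$\\\hline
$\PGL_2(q)$, $q\ge4$&$q+1$&$\PSL_2(q)$ or $H$&$1$\\
$M(q)$, $q$ an odd square&$q+1$&$\PSL_2(q)$ or $H$&$1$\\
$\PSL_3(2)$&$7$&$H$&$1$\\
$\PSL_2(11)$&$11$&$H$&$1$\\
$\Alt(7)$&$15$&$H$&$1$\\
$\PGaU_3(3)$&$28$&$H$&$1$\\
$\PGaU_3(4)$&$65$&$\PSU_3(4)\le X\le H$&inversion\\\hline
$\PGL_2(q)\rtimes\langle\sigma\rangle$, $q$ an odd square&$q+1$&$\PSL_2(q)$&$\varphi(\sigma X)\ne\sigma X$
\end{tabular}
\caption{The MiBIS groups in product action. Here $M(q)$ is the sharply $3$-transitive group with socle $\PSL_2(q)$ other than $\PGL_2(q)$, and $\sigma$ is the field automorphism of order $2$.}\label{table}
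\end{table}

We do not determine exactly which groups occur in Theorem~\ref{thrm:main}\,\eqref{main:diag}, and we have not tried to optimize the bound on the rank. This case is also larger than its IBIS counterpart: it contains ${}^2B_2(q)\times{}^2B_2(q)$ for every $q=2^{2m+1}\ge8$, see Lemma~\ref{lemma:suzuki}.

Our method has a loose parallel in~\cite{MS}. There, a group is shown not to be IBIS by finding, inside a small piece of the geometry, two irredundant chains of different lengths with the same stabilizer. The two chains are then completed to bases by the same points. For minimal bases this last step fails, since a new point can make an old one superfluous. We choose a set of points that is already a base, and extract a minimal base from it. We then encode the same stabilizer in fewer points. When $b(G)=2$ there is no room for this, and we construct instead a base in which every pair has a non-trivial stabilizer.

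The proofs use the classification of the finite simple groups through the results that we quote. No computer calculation is needed.

\subsection{Structure of the paper}\label{structure}
By the O'Nan--Scott theorem, in the form given in~\cite{LPS}, a primitive group that is neither affine nor almost simple falls into one of the following cases:
\begin{enumerate}
\item\label{case1} product action type, with an almost simple or diagonal component;
\item\label{case2} diagonal type, with socle $T^k$ and $k\ge3$;
\item\label{case3} diagonal type, with socle $T^2$;
\item\label{case4} twisted wreath type.
\end{enumerate}
Section~\ref{preliminaries} contains two elementary lemmas. We treat case~\eqref{case1} in Section~\ref{product}, cases~\eqref{case2} and~\eqref{case3} in Section~\ref{diagonal}, and case~\eqref{case4} in Section~\ref{twisted}. Theorem~\ref{thrm:product} is Lemmas~\ref{lemma:necessary} and~\ref{lemma:sufficient}. Theorem~\ref{thrm:main} follows from it and from Propositions~\ref{prop:diag3}, \ref{prop:diag2} and~\ref{prop:twisted}.

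\section{Preliminaries}\label{preliminaries}
We write $G_{(C)}$ for the pointwise stabilizer of a set $C$. The first lemma replaces \cite[Lemma~2.1]{MS}, and we use it without further comment.

\begin{lemma}\label{lemma:1}
A permutation group $G$ is MiBIS if and only if every base contains a base of cardinality $b(G)$.
\end{lemma}
\begin{proof}
Every base contains a minimal base, and a minimal base contains no other base.
\end{proof}

For $Y\le\Sym(\Delta)$ and $a\in\Delta$, let
$$\Gamma_Y(a)=\{\delta\in\Delta\mid Y_{a,\delta}\ne1\}.$$
This set contains $a$ when $Y_a\ne1$.

\begin{lemma}\label{lemma:gamma}
Let $H$ be a primitive group on $\Delta$ whose socle $L$ is non-abelian and not regular, and let $L\le Y\le H$. Then $\Gamma_Y(a)$ is a base for $Y$.
\end{lemma}
\begin{proof}
A direct product of non-abelian simple groups is not a Frobenius group, so some two-point stabilizer in $L$ is non-trivial. The graph joining two points when their stabilizer in $L$ is non-trivial is $H$-invariant, and so it is connected. Hence the corresponding graph for $Y$ is connected too.

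Suppose that $1\ne y\in Y$ fixes $\Gamma_Y(a)$ pointwise, and let $F$ be the set of fixed points of $y$. For $\delta\in F$ we have $\Gamma_Y(a)\subseteq F\subseteq\Gamma_Y(\delta)$. As $Y$ is transitive, these sets have the same cardinality, so $F=\Gamma_Y(\delta)$. Thus $F$ is a connected component of the graph, and $y=1$, a contradiction.
\end{proof}

\section{Product action: case~\eqref{case1}}\label{product}
Here $\Omega=\Delta^k$ with $k\ge2$, and $L^k\le G\le H\wr\Sym(k)$. The group $H$ is primitive on $\Delta$, of almost simple or diagonal type, and $L$ is its socle. The group $G$ is transitive on the coordinates, and the stabilizer of a coordinate induces $H$ on it. Set
$$M=G\cap H^k,\qquad X=\{x\in H\mid (x,1,\ldots,1)\in G\},$$
so that $L\le X\unlhd H$.

As in~\cite{BC}, we view a list of points of $\Omega$ as the rows of an array with $k$ columns. A tuple $(C_1,\ldots,C_k)$ of subsets of $\Delta$ is \term{rigid} if
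$$M\cap\big(H_{(C_1)}\times\cdots\times H_{(C_k)}\big)=1.$$
Thus an array is a base for $M$ exactly when the sets of entries of its columns form a rigid tuple.

\subsection{Stars}
Fix $a\in\Delta$. If each $C_i$ contains $a$, the \term{star} of $(C_1,\ldots,C_k)$ consists of the points of $C_1\times\cdots\times C_k$ with at most one coordinate different from $a$.

\begin{lemma}\label{lemma:star}
Let $(C_1,\ldots,C_k)$ be rigid, with $a\in C_i$ for all $i$.
\begin{enumerate}
\item\label{star1} The star is a base for $G$.
\item\label{star2} Let $\Sigma$ be a base contained in the star. Let $D_i$ consist of $a$ and the entries of the $i$-th column of $\Sigma$, and put $s_i=|D_i|-1$. Then $(D_1,\ldots,D_k)$ is rigid, each $s_i\ge1$, and $|\Sigma|\ge s_1+\cdots+s_k$.
\item\label{star3} If an $n$-set has pairwise distinct partitions $\pi_1,\ldots,\pi_k$ such that $\pi_i$ has $|C_i|$ parts, then $b(G)\le n$.
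\end{enumerate}
\end{lemma}
\begin{proof}
Each entry of a rigid tuple is a base for $L$, and so has at least two points. Hence an element fixing the star pointwise fixes every coordinate, and lies in $M$. This gives~\eqref{star1}, and~\eqref{star2} is immediate.

For~\eqref{star3}, form an array with $n$ rows whose $i$-th column has set of entries $C_i$, two entries being equal when their rows lie in the same part of $\pi_i$. An element fixing every row can only send a column to one with the same partition. So it lies in $M$, and is trivial.
\end{proof}

\begin{lemma}\label{lemma:k=2}
If $G$ is MiBIS, then $k=2$.
\end{lemma}
\begin{proof}
Assume $k\ge3$. By Lemma~\ref{lemma:gamma}, the tuple $(\Gamma_X(a),\Delta,\ldots,\Delta)$ is rigid. Let $\Sigma$ be a minimal base in its star, and use the notation of Lemma~\ref{lemma:star}\,\eqref{star2}. Since $X_{a,\delta}\ne1$ for $\delta\in\Gamma_X(a)$, we have $s_1\ge2$.

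Put $n=s_1+\cdots+s_k-1$, so that $n\ge k$ and $2\le s_i+1\le n$. Equality $s_i+1=n$ can hold only for $i=1$. For $2\le r\le n-1$, an $n$-set has at least $\binom{n}{r-1}\ge k$ partitions into $r$ parts. So Lemma~\ref{lemma:star}\,\eqref{star3} applies to $(D_1,\ldots,D_k)$ and gives $b(G)\le n<|\Sigma|$, a contradiction.
\end{proof}

\subsection{Two coordinates}
From now on $k=2$. Then $|G:M|=2$, and
$$M=\{(x,y)\in H\times H\mid\varphi(xX)=yX\}$$
for some $\varphi\in\Aut(H/X)$. An element $(u,v)\tau$ fixes all the rows of an array with columns $c,c'$ if and only if $c^u=c'$ and $(c')^v=c$.

The following condition on a group $Z\le\Sym(\Delta)$ will govern the classification.
\begin{itemize}
\item[$(*)$] If $C$ is a base for $Z$ and $\delta\in C$, then $C$ contains a base of cardinality $3$ that contains $\delta$.
\end{itemize}
A \term{base triple} for $Z$ is an element of $\Delta^3$ with trivial stabilizer in $Z$. We allow repeated entries.

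\begin{lemma}\label{lemma:Z}
Suppose that $G$ is MiBIS. Then $b(G)=4$, and there is a rigid pair $(D_1,D_2)$ of $3$-sets. Moreover, the group
$$Z=\{x\in H\mid (x,y)\in M\text{ for some }y\in H_{(D_2)}\}$$
contains $X$ and satisfies $(*)$, and all its base triples lie in the $H$-orbit of an ordering of $D_2$. Finally, $H$ is $2$-transitive.
\end{lemma}
\begin{proof}
Let $C_1=\Gamma_X(a)$, let $Y$ be the set of $y\in H$ with $(x,y)\in M$ for some $x\in H_{(C_1)}$, and let $C_2=\Gamma_Y(a)$. Then $X\le Y$. By Lemma~\ref{lemma:gamma}, applied first to $Y$ and then to $X$, the pair $(C_1,C_2)$ is rigid. On the other hand, neither $(\{a,\delta\},C_2)$ nor $(C_1,\{a,\varepsilon\})$ is rigid, for $\delta\in C_1$ and $\varepsilon\in C_2$. So a minimal base $\Sigma$ in the star has $s_1,s_2\ge2$.

If $(s_1,s_2)\ne(2,2)$, then Lemma~\ref{lemma:star}\,\eqref{star3} applies to $(D_1,D_2)$ with $n=s_1+s_2-1<|\Sigma|$, which is impossible. So $s_1=s_2=2$. The same lemma now applies with $n=4$, and hence $b(G)=4$. Write $D_1=\{a,\delta_1,\delta_2\}$ and $D_2=\{a,\varepsilon_1,\varepsilon_2\}$.

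Since $D_2$ is a base for $X$, a pair $(C,D_2)$ is rigid exactly when $C$ is a base for $Z$. Let $c$ be a base triple for $Z$. The array with columns $c$ and $(a,\varepsilon_1,\varepsilon_2)$ is a base for $M$ but not for $G$. So it is fixed by an element of $G\setminus M$, and $c$ lies in the $H$-orbit of $(a,\varepsilon_1,\varepsilon_2)$. In particular, $Z$ has no base of cardinality $2$. Taking $c=(a,\delta_1,\delta_2)$ and recalling that $X_{a,\delta_i}\ne1$, we also get $X_{a,\varepsilon_i}\ne1$ for $i=1,2$.

To prove $(*)$, we may assume $\delta=a$, as $Z$ is transitive. The star of $(C,D_2)$ contains a base of cardinality $4$. This base contains $(a,\varepsilon_1)$ and $(a,\varepsilon_2)$, because $X_{a,\varepsilon_i}\ne1$. So it involves at most two points of $C\setminus\{a\}$, and together with $a$ these form a base for $Z$.

A reordering of a base triple is a base triple. Therefore all pairs of points occurring together in a base triple for $Z$ are edges of a single orbital graph $\Lambda$ of $H$. Let $F$ be maximal among the subsets of $\Delta$ that are not bases for $Z$, so that $\emptyset\ne F\ne\Delta$. Take $\delta\in F$ and $\varepsilon\notin F$. By $(*)$, the base $F\cup\{\varepsilon\}$ contains a base of cardinality $3$ through $\delta$, and this must contain $\varepsilon$. So $\{\delta,\varepsilon\}$ is an edge of $\Lambda$. Hence the complement of $\Lambda$ is disconnected. By primitivity it has no edges, and $H$ is $2$-transitive.
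\end{proof}

Thus $L$ is simple. Let $A$ be its normalizer in $\Sym(\Delta)$.

\subsection{The $2$-transitive groups}
We first record some facts about $L=\PSU_3(q)$, where $q=p^f\ge3$ and $A=\PGaU_3(q)$. The set $\Delta$ consists of $\infty=\langle(1,0,0)\rangle$ and the points $[\alpha,\beta]=\langle(\alpha,\beta,1)\rangle$ with $\alpha+\alpha^q+\beta^{q+1}=0$. The stabilizer in $A$ of $\infty$ and $[0,0]$ consists of the maps
$$[\alpha,\beta]\mapsto[\lambda^{q+1}\alpha^\sigma,\lambda\beta^\sigma],\qquad\lambda\in\F_{q^2}\setminus\{0\},\ \sigma\in\Aut(\F_{q^2}).$$
A set of collinear points is fixed pointwise by a non-trivial element of $L$.

A triple $(\infty,[\alpha,\beta],[\alpha',\beta'])$ is non-collinear exactly when $\beta\ne\beta'$. In that case it lies in the $A$-orbit of $(\infty,[0,0],[\gamma,1])$, where
\begin{equation}\label{eq:gamma}
\gamma=-\frac{h}{h+h^q}\quad\text{and}\quad h=\alpha'+\beta'\beta^q+\alpha^q.
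\end{equation}
We call $\gamma$ the \term{invariant} of the triple. The $A$-orbits on non-collinear triples correspond to the Galois classes of the $q$ solutions of $\gamma+\gamma^q=-1$. The stabilizer of a triple is isomorphic to the stabilizer of $\gamma$ in $\Aut(\F_{q^2})$.

\begin{lemma}\label{lemma:socles}
If $G$ is MiBIS, then $(L,|\Delta|)$ is one of $(\PSL_2(q),q+1)$, $(\PSL_3(2),7)$, $(\PSL_2(11),11)$, $(\Alt(7),15)$, $(\PSU_3(3),28)$, $(\PSU_3(4),65)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:Z}, $L$ has a base of cardinality $3$. We use the list of almost simple $2$-transitive groups in~\cite[Section~7.4]{Cam}. Three points never form a base for $\Alt(n)$ with $n\ge6$, or for $\PSL_d(q)$ with $d\ge3$ and $(d,q)\ne(3,2)$. The same holds for $\mathrm{Sp}_{2m}(2)$ with $m\ge 3$ and for the sporadic groups, since there $|L|>|\Delta|^3$. Apart from the groups in the statement, this leaves ${}^2B_2(q)$, ${}^2G_2(q)'$ and $\PSU_3(q)$ with $q\ge5$.

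A base triple for $A$ is one for $Z$. So, by Lemma~\ref{lemma:Z}, $A$ has at most one regular orbit on $\Delta^3$.

For the Suzuki and Ree groups, take the usual coordinates $\Delta=\{\infty\}\cup\F_q^2$ or $\Delta=\{\infty\}\cup\F_q^3$, see~\cite[Section~7.7]{DM}. The group $A_{\infty,0}$ is generated by the field automorphisms and a diagonal group that acts regularly on the non-zero values of the first coordinate. So each regular orbit of $\Aut(\F_q)$ on the points with first coordinate $1$ gives a different regular orbit of $A$ on $\Delta^3$. There are at least two such orbits, a contradiction.

Let $L=\PSU_3(q)$ with $q\ge5$. We count the solutions of $\gamma+\gamma^q=-1$ that generate $\F_{q^2}$, as in~\cite[Section~3.2]{MS}. At most one solution lies in $\F_q$, and at most $q^{1/r}$ lie in $\F_{q^{2/r}}$ for each odd prime $r$ dividing $f$. Now $q-1-\sum_rq^{1/r}>2f$ unless $q=8$. So for $q\ne8$ there are at least two regular orbits.

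Let $q=8$ and let $\omega\in\F_{64}$ have order $3$. Six of the eight solutions generate $\F_{64}$, and the others are $\omega$ and $\omega^2$. By Lemma~\ref{lemma:Z}, a triple with invariant $\omega$ is not a base triple for $Z$. Choose $t\in\F_8\setminus\F_2$, put $\beta=1+t\omega$, and consider
$$C=\{\infty,\ [0,0],\ [\omega,1],\ [\omega\beta^9,\beta]\}.$$
For the three triples through $\infty$, the values of $h$ in~\eqref{eq:gamma} are $\omega$, $\omega\beta^9$ and $\omega(\beta^9+t+1)$. These are $\F_8$-multiples of $\omega$, so each triple has invariant $\omega$. However, $C$ is a base for $A$, because $\beta\notin\F_4$. This contradicts $(*)$.
\end{proof}

\begin{lemma}\label{lemma:rows}
Let $(H,X)$ be as in one of the first seven rows of Table~$\ref{table}$. Then $X$ satisfies $(*)$, and its base triples form one regular $H$-orbit.
\end{lemma}
\begin{proof}
This is clear when $H$ is sharply $3$-transitive. The groups $\PSL_3(2)$ and $\Alt(7)$ act regularly on the non-collinear triples of points of $\mathrm{PG}_2(2)$ and $\mathrm{PG}_3(2)$, respectively. The same holds for $\PGaU_3(4)$ on the non-collinear triples in $\Delta$, since the four solutions of $\gamma+\gamma^4=1$ are conjugate generators of $\F_{16}$. In these three cases a collinear set is not a base for $L$. Also, a non-collinear set contains a non-collinear triple through any of its points.

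In $\PSL_2(11)$, a point stabilizer is $\Alt(5)$, acting on the other ten points as on the $2$-subsets of a $5$-set. Two distinct $2$-subsets form a base for $\Alt(5)$ exactly when they meet, and such ordered pairs form one regular orbit. Among any three $2$-subsets, two meet. This gives $(*)$.

Let $H=X=\PGaU_3(3)$. The solutions of $\gamma+\gamma^3=-1$ are $1$ and two conjugate generators of $\F_9$. So there is exactly one regular orbit on triples. Suppose that $\infty\in C$ and that $C$ contains no base triple through $\infty$. We show that $C$ is not a base. This is clear if $C$ is collinear, so we may assume that $[0,0],[1,1]\in C$. Let $[\alpha,\beta]$ be another point of $C$. By~\eqref{eq:gamma}, we have $\beta=0$ or $\alpha\in\F_3$, and also $\beta=1$ or $\alpha+\beta+1\in\F_3$. Hence $\alpha,\beta\in\F_3$, and the field automorphism fixes $C$ pointwise.
\end{proof}

\begin{lemma}\label{lemma:necessary}
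If $G$ is MiBIS, then it is conjugate to a group from Table~$\ref{table}$.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{lemma:Z}. For the groups in Lemma~\ref{lemma:socles}, $A/L$ is abelian. We first find $H$ and $X$.

If $L$ is $\PSL_3(2)$, $\Alt(7)$, or $\PSL_2(11)$ of degree $11$, then $X=H=A=L$. If $L=\PSU_3(4)$, then every non-collinear triple is a base triple for $Z$, which forces $H=A$. If $L=\PSU_3(3)$, then every non-collinear triple is a base triple for $L$, and these triples form two $A$-orbits. So $Z=H=A$. As $D_2$ is $H$-conjugate to the base $D_1$ of $Z$, we get $H_{(D_2)}=1$, and hence $X=Z=H$.

Let $L=\PSL_2(q)$ have degree $q+1$. Since $Z$ is normal in the $3$-transitive group $A$, every triple of distinct points is a base triple for $Z$. So $H$ is $3$-transitive. A three-point stabilizer in $H$ maps isomorphically onto a subgroup $S$ of the abelian group $H/X$, and $S$ does not depend on the three points. The rigidity of $(D_1,D_2)$ says that $S\cap\varphi(S)=1$. Therefore
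$$|S|^2\le|H:X|=\frac{\gcd(2,q-1)\,|S|}{|X:L|}.$$
So either $S=1$ and $H$ is sharply $3$-transitive, or $q$ is odd, $X=L$, $|S|=2$ and $H/L=S\times\varphi(S)$.

In the latter case $H=\PGL_2(q)\rtimes\langle\sigma\rangle$ and $S=\langle\sigma L\rangle$. As $H/L$ is abelian, $H\times H$ normalizes $M$. Hence so does $\tau$, and $\varphi^2=1$. Choose $(1,w)\tau\in G$. Its square is $(w,w)$, so $\varphi$ fixes $wL$. Conjugating $G$ by $(u,1)$ multiplies $wL$ by $uL\cdot\varphi(uL)$. Every fixed point of $\varphi$ on the four-group $H/L$ has this form, so we may assume $\tau\in G$. This is the last row of the table.

In all other cases $(H,X)$ is as in Lemma~\ref{lemma:rows}. Let $c$ be a base triple for $H$ and let $u\in H$. The array with columns $c,c^u$ is a base for $M$ but not for $G$. The only element of $(H\times H)\tau$ fixing it is $(u,u^{-1})\tau$, which therefore lies in $G$. Thus $\tau\in G$, and $\varphi$ is inversion on $H/X$.
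\end{proof}

\begin{lemma}\label{lemma:sufficient}
Each group $G=W(H,X,\varphi)$ from Table~$\ref{table}$ is primitive and MiBIS, with $b(G)=4$.
\end{lemma}
\begin{proof}
The simple group $L$ is $2$-transitive. So $L\times L$ has only two non-trivial systems of blocks on $\Delta^2$, and $\tau$ interchanges them. Hence $G$ is primitive. We claim that
\begin{enumerate}
\item[(a)] $X$ satisfies $(*)$;
\item[(b)] $(C,C')$ is rigid if and only if $C$ and $C'$ are both bases for $X$;
\item[(c)] for any base triples $c,c'$ for $X$, some element of $G\setminus M$ fixes the array with columns $c,c'$.
\end{enumerate}
For the first seven rows, Lemma~\ref{lemma:rows} gives (a), and shows that every base for $X$ is a base for $H$. This gives (b). For (c), take $(u,u^{-1})\tau$ with $c^u=c'$.

For the last row, the bases for $X$ are the sets with at least three points, so (a) holds. Put $Q=H/X$ and $S=\langle\sigma X\rangle$. The image of $M$ in $Q\times Q$ is a complement to $S\times S$, which gives (b). The pairs $(u,v)$ with $c^u=c'$ and $(c')^v=c$ map onto a coset of $S\times S$. So one of them lies in $M$, which gives (c).

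By (b) and (c), $b(G)\ge4$. Let $\Sigma$ be a base for $G$, and let $\Sigma'\subseteq\Sigma$ be a minimal base for $M$. If $|\Sigma'|\le3$, then $|G_{(\Sigma')}|\le2$, and adding at most one point of $\Sigma$ gives a base for $G$.

Suppose $|\Sigma'|\ge4$. Call a row \emph{essential} for a column if deleting it leaves a column that is not a base for $X$. By (b), each row of $\Sigma'$ is essential for some column. No column has three essential rows, as we see by applying (a) to the entry in a fourth row. So $|\Sigma'|=4$, and the two columns have disjoint pairs of essential rows. Since $X\unlhd H$, the columns lie in different $H$-orbits. Therefore no element of $G\setminus M$ fixes $\Sigma'$, and $\Sigma'$ is a base for $G$.
\end{proof}

\section{Diagonal type: cases~\eqref{case2} and~\eqref{case3}}\label{diagonal}
Here $G$ has socle $T^k$ with $T$ non-abelian simple, and $\Omega$ is the set of right cosets $[t_1,\ldots,t_k]$ of the diagonal subgroup. Put $\alpha=[1,\ldots,1]$. Then
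$$\Inn(T)\le G_\alpha\le\Aut(T)\times\Sym(k),$$
where $\Aut(T)$ acts on the entries and $\Sym(k)$ permutes them. Let $P$ be the projection of $G_\alpha$ to $\Sym(k)$. We need the following part of the determination of $b(G)$ by Fawcett~\cite{Faw} and Huang~\cite{Huang}.

\begin{theorem}[\cite{Faw,Huang}]\label{thrm:huang}
If $k\ge3$, then $b(G)=2$, except possibly when $P\ge\Alt(k)$ and $k\ge|T|-2$. If $k=2$ and $T$ is not $\Alt(5)$ or $\Alt(6)$, then $b(G)=3$.
\end{theorem}

\begin{proposition}\label{prop:diag3}
If $k\ge3$, then $G$ is not MiBIS.
\end{proposition}
\begin{proof}
For a set $I$ of coordinates and $t\in T$, let $\alpha(I,t)$ be the point with entry $t$ on $I$ and $1$ elsewhere. Write $\alpha(i,t)$ when $I=\{i\}$. Since $k\ge3$, an element $(\phi,\pi)$ of $G_\alpha$ fixes $\alpha(i,t)$, for $t\ne1$, exactly when $\pi$ fixes $i$ and $\phi$ fixes $t$. Put $P_0=G_\alpha\cap\Sym(k)$.

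Suppose $b(G)\ne2$. Then $P\ge\Alt(k)$ and $k\ge58$, and $P_0\ge\Alt(k)$ because $\mathrm{Out}(T)$ is soluble. The points $\alpha(i,t)$ form a base. Any base among them involves at least $k-2$ coordinates, as otherwise a $3$-cycle fixes it. On the other hand, let $T=\langle x,y\rangle$. The stabilizer of $\alpha$, $\alpha(1,x)$ and $\alpha(1,y)$ consists of the elements of $P_0$ fixing $1$. Adding $\lceil\log_2k\rceil$ points $\alpha(I,x)$, where the sets $I$ omit $1$ and separate the coordinates, we obtain a base. So $b(G)\le3+\lceil\log_2k\rceil<k-2$, and $G$ is not MiBIS.

Suppose now $b(G)=2$. We construct a base containing no base of cardinality $2$. Observe first that two points $\alpha(I,t)$ and $\alpha(I,s)$ never form a base. Indeed, an element of $T^k$ sends them to $\alpha$ and $\alpha(I,st^{-1})$, and these are fixed by $\cent_T(st^{-1})\ne1$.

Assume that some $2$-set $I$ has trivial setwise stabilizer in $P_0$, and let $\Sigma=\{\alpha(I,t)\mid t\in T\}$. If $(\phi,\pi)$ fixes $\Sigma$ pointwise, then either $\pi$ preserves $I$ and $\phi=1$, or $\pi$ interchanges $I$ with its complement and $\phi$ inverts every element of $T$. The latter is impossible. So $\Sigma$ is a base of the required kind.

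Assume instead that every $2$-set has a non-trivial setwise stabilizer in $P_0$. Let $\Sigma$ consist of $\alpha$ and all the points $\alpha(i,t)$ with $t$ an involution. This is a base, because the involutions generate $T$. It remains to check the pairs $\alpha(i,t)$, $\alpha(j,s)$ with $i\ne j$. An element of $T^k$ sends such a pair to $\alpha$, $\beta$, where $\beta$ has entries $t$ and $s$ at $i$ and $j$, and $1$ elsewhere. Let $1\ne\pi\in P_0$ preserve $\{i,j\}$. If $\pi$ fixes $i$ and $j$, then it fixes $\beta$. If $ts$ has even order, then a central involution of $\langle t,s\rangle$ fixes $\beta$. Otherwise $\pi$ interchanges $i$ and $j$, some $r\in\langle t,s\rangle$ interchanges $t$ and $s$ by conjugation, and $(r,\pi)$ fixes $\beta$.
\end{proof}

For $k=2$ we identify $\Omega$ with $T$. Then $\Inn(T)\le G_1\le\Aut(T)\times\langle\iota\rangle$, where $\iota$ is inversion.

\begin{proposition}\label{prop:diag2}
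Let $k=2$. If $T=\Alt(n)$ with $n\ge9$, or $T$ is of Lie type and twisted rank at least $11$, then $G$ is not MiBIS.
\end{proposition}
\begin{proof}
We have $b(G)=3$. Suppose that $T$ is generated by subgroups $A_1,\ldots,A_m$, not all abelian, any three of which are centralized by a common non-trivial element of $T$. Then no three points of $\Sigma=A_1\cup\cdots\cup A_m$ form a base. But $\Sigma$ is a base, because no non-trivial automorphism centralizes it and no automorphism inverts all of its elements. So it suffices to find such subgroups.

In $\Alt(n)$, take $\Alt(4)$ and the groups $\langle(1,2,i)\rangle$ for $i\ge5$. Any three of them move at most six points in total. In a group of Lie type, take the rank one subgroups attached to the nodes of the relative Dynkin diagram. Three nodes and their neighbours account for at most ten nodes. The subgroup attached to any other node centralizes the three given subgroups.
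\end{proof}

\begin{lemma}\label{lemma:suzuki}
Let $T={}^2B_2(q)$ with $q\ge8$. Then $G=T\times T$ is MiBIS in its diagonal action.
\end{lemma}
\begin{proof}
Here $b(G)=3$. By~\cite{Suz}, $T$ is partitioned by nilpotent subgroups, each of which contains the centralizers of its non-trivial elements. Let $\Sigma$ be a base, and assume without loss of generality that $1\in\Sigma$. Each member of the partition has a non-trivial centre, so $\Sigma$ contains non-trivial elements $x,y$ from different members. Then $\cent_T(x)\cap\cent_T(y)=1$, and $\{1,x,y\}$ is a base.
\end{proof}

\section{Twisted wreath type: case~\eqref{case4}}\label{twisted}
Here $G=N\rtimes P$, where $N=T_1\times\cdots\times T_k$ is regular and each $T_i$ is isomorphic to a non-abelian simple group $T$. We identify $\Omega$ with $N$, so that $P=G_1$ acts by conjugation. The group $P$ permutes the coordinates $1,\ldots,k$ faithfully and transitively. The stabilizer $P_i$ of the coordinate $i$ induces on $T_i$ a group containing $\Inn(T_i)$. By primitivity, $N$ has no proper non-trivial $P$-invariant subgroup.

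Two points $u,v$ form a base exactly when $\cent_P(vu^{-1})=1$. The \term{support} of an element of $N$ is the set of coordinates where it is non-trivial. Since $P$ is faithful on the coordinates,
\begin{equation}\label{eq:tstar}
\{1,t_1,\ldots,t_k\}\text{ is a base whenever }1\ne t_i\in T_i\text{ for all }i.
\end{equation}
The first lemma is well known, see~\cite{Bad}.

\begin{lemma}\label{lemma:E}
If $E$ is a minimal normal subgroup of $P$, then $E_i=E\cap P_i$ induces on $T_i$ a group containing $\Inn(T_i)$. In particular, $E_i$ is insoluble.
\end{lemma}
\begin{proof}
The proper subgroup $\cent_N(E)$ is $P$-invariant, hence trivial. If $E_i$ centralized $T_i$, then the product of the $E$-conjugates of a non-trivial element of $T_i$ would lie in $\cent_N(E)$. So $E_i$ induces a non-trivial normal subgroup of an almost simple group with socle $\Inn(T_i)$.
\end{proof}

\begin{lemma}\label{lemma:small}
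Let $w\in P$ act on the coordinates as a transposition or a $3$-cycle, and let $I$ be a set of at most four coordinates. Then $w$ does not centralize $\prod_{j\notin I}T_j$.
\end{lemma}
\begin{proof}
The normal closure of $w$ in $P$ is the direct product of the symmetric or alternating groups on its orbits $B_1,\ldots,B_r$. By Lemma~\ref{lemma:E} these orbits have length at least $5$, and $E=\prod_\ell\Alt(B_\ell)$ is a minimal normal subgroup of $P$. Say $w\in\Sym(B_1)$, and put $R_j=\cent_{P_j}(T_j)\unlhd P_j$.

Suppose that $w\in R_j$ for all $j\notin I$. For such $j$, the normal closure of $w$ in $P_j$ contains $\Alt(B_1\setminus\{j\})$, so this group lies in $R_j$. Every $B_\ell$ contains some $j\notin I$. Conjugating by $E$, we get $\Alt(B_1\setminus\{j\})\le R_j$ for all $j$. Conjugating by $P$, we get the same for every $B_\ell$ in place of $B_1$. Thus $E_j\le R_j$, contrary to Lemma~\ref{lemma:E}.
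\end{proof}

\begin{lemma}\label{lemma:b=2}
If $G$ is MiBIS, then $b(G)=2$.
\end{lemma}
\begin{proof}
As $|T|$ has at least three prime divisors, there is an $\Aut(T)$-class $\mathcal{C}$ of non-trivial elements with $|\mathcal{C}|<|T|/3$. Choose each $t_i$ in $\mathcal{C}$. Take a base of cardinality $b(G)$ inside~\eqref{eq:tstar}, and let $I$ index the $t_i$ occurring in it. Then $|I|\le b(G)$, and no non-trivial element of $P$ centralizes all $t_i$ with $i\in I$. For $J\subseteq I$, write $t_J=\prod_{i\in J}t_i$.

Suppose $|I|\ge5$, and put $n=\lceil\log_2(|I|+1)\rceil$. Choose subsets $J_1,\ldots,J_n$ that cover $I$ and separate its points. Then $\{1,t_{J_1},\ldots,t_{J_n}\}$ is a base of cardinality at most $n+1<|I|$, a contradiction. So $|I|\le4$.

If $|I|\le3$, put $u=1$ and $v=t_I$. If $I=\{i_1,i_2,i_3,i_4\}$, put $u=t_{i_1}t_{i_2}$ and $v=t_{i_1}t_{i_3}t_{i_4}$. In both cases $W=\cent_P(u)\cap\cent_P(v)$ acts faithfully on $I$ and moves at most three of its points. So $W$ has at most four subgroups of prime order. By Lemma~\ref{lemma:small}, $W$ acts faithfully on $N'=\prod_{j\notin I}T_j$.

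Let $\mathcal{X}$ be the set of elements of $N'$ with no entry in $\mathcal{C}$. The centralizer in $T$ of a non-trivial automorphism has index at least $6$.\footnote{A proper subgroup of index at most $5$ occurs only for $\Alt(4)<\Alt(5)$, and $\Alt(4)$ has trivial centralizer in $\Sym(5)$.} A non-trivial element of $W$ either moves a coordinate outside $I$ or acts non-trivially on some $T_j$ with $j\notin I$. In both cases, the proportion of $\mathcal{X}$ that it fixes is at most
$$\frac{|T|/6}{|T|-|\mathcal{C}|}<\frac14.$$
So some $s\in\mathcal{X}$ has trivial stabilizer in $W$. An element of $P$ fixing $vs$ preserves the set of coordinates where the entry lies in $\mathcal{C}$, and so fixes both $v$ and $s$. Hence $\{1,u,vs\}$ is a base.

If $|I|=4$, this contradicts $|I|\le b(G)$. So $|I|\le3$, $u=1$ and $b(G)=2$.
\end{proof}

Let $B$ be a $2$-subgroup of $P$. The stabilizer in $B$ of a coordinate $i$ centralizes an involution of $T_i$, because $T_i$ has an odd number of involutions. So there is a family of involutions $t_i\in T_i$, one for each coordinate, that is permuted by $B$. We call it a \term{$B$-invariant family}.

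\begin{lemma}\label{lemma:four}
Suppose that some four-subgroup of $P$ has a regular orbit on the coordinates. Then $G$ has a base containing no base of cardinality $2$.
\end{lemma}
\begin{proof}
Among such four-subgroups, choose $V=\{1,x,y,xy\}$ with the fewest orbits of length $2$. Let $(t_i)$ be a $V$-invariant family, and let $J$ contain one coordinate from each regular orbit. Set
$$u=\prod_{i\in J}t_it_i^x,\qquad v=\prod_{i\in J}t_it_i^y,\qquad\Sigma=\cent_N(V)\cup\{u,v\}.$$
Then $x$ fixes $u$, $y$ fixes $v$, and $xy$ fixes $vu^{-1}=\prod_{i\in J}t_i^xt_i^y$. So no two points of $\Sigma$ form a base.

Let $g$ fix $\Sigma$ pointwise, so that $g\in P$. For each $V$-orbit $O$, the element $\prod_{i\in O}t_i$ lies in $\Sigma$, and hence $g$ preserves $O$. As $g$ also preserves the supports of $u$ and $v$, it fixes every coordinate in a regular orbit. Thus $g$ moves only coordinates in orbits of length $2$. It follows that $g^2=1$ and that $g$ commutes with $V$.

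Suppose $g\ne1$, and let $O$ be an orbit of length $2$ whose points $g$ interchanges. For $h\in V$, put $h'=hg$ if $h$ moves the points of $O$, and $h'=h$ otherwise. Then $V'=\{h'\mid h\in V\}$ is a four-group. It preserves each $V$-orbit, has the same regular orbits as $V$, and fixes $O$ pointwise. This contradicts the choice of $V$. So $\Sigma$ is a base.
\end{proof}

\begin{proposition}\label{prop:twisted}
A primitive group of twisted wreath type is not MiBIS.
\end{proposition}
\begin{proof}
Suppose that $G$ is MiBIS. By Lemmas~\ref{lemma:b=2} and~\ref{lemma:four}, $b(G)=2$ and no four-subgroup of $P$ has a regular orbit on the coordinates. So every elementary abelian $2$-subgroup of $P$ has orbits of length at most $2$.

Suppose that $B\le P$ is elementary abelian of order $8$, and take a $B$-invariant family in~\eqref{eq:tstar}. Any two points of this base are fixed by a subgroup of index at most $4$ in $B$, a contradiction.

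Suppose that $D\le P$ is dihedral of order $8$. The stabilizer in $D$ of any coordinate meets both four-subgroups of $D$ non-trivially, and so contains the centre of $D$. This contradicts the faithfulness of $P$.

Let $E$ be a minimal normal subgroup of $P$. It is non-abelian by Lemma~\ref{lemma:E}, and it has $2$-rank at most $2$, so it is simple. By~\cite{ABG}, the non-abelian simple groups of $2$-rank at most $2$ are $\PSL_2(q)$, $\PSL_3(q)$ and $\PSU_3(q)$ with $q$ odd, together with $\PSU_3(4)$, $\Alt(7)$ and $M_{11}$. Those with no dihedral subgroup of order $8$ are $\PSL_2(q)$ with $q\equiv\pm3\pmod8$, and $\PSU_3(4)$. In these groups all involutions are conjugate.

By Lemma~\ref{lemma:E}, $E_1$ is a proper insoluble subgroup of $E$. We read off the possibilities from~\cite[Chapter~8]{BHR}. If $E=\PSL_2(q)$, then $E$ has at least $q(q-1)/2$ involutions. Moreover, either $E_1\cong\Alt(5)$ and $q\ge11$, or $E_1\cong\PSL_2(q_0)$ with $q\ge q_0^3$. If $E=\PSU_3(4)$, then $E$ has $195$ involutions, and $E_1$ is $\Alt(5)$ or $5\times\Alt(5)$.

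In every case $E_1$ contains less than a third of the involutions of $E$. So each involution of $E$ fixes less than a third of the coordinates in the $E$-orbit of $1$. Therefore a four-subgroup of $E$ has a regular orbit on the coordinates, a final contradiction.
\end{proof}

\end{document}
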